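\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}
\usepackage[margin=1.15in]{geometry}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\br}[1]{\langle #1\rangle_{{\bf w}_{N,\eta}}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Ev}{Ev}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{The quasimodular forms of elliptic orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} An {\it $\eta$-bracket} is an average, weighted by hook lengths, over the partitions with a given $N$-core $\eta$. For $N=2,3,4,6$ these averages govern the Hurwitz theory of the elliptic orbifolds. In 2018, extending work of Bloch--Okounkov and Eskin--Okounkov, Engel proved that the $\eta$-bracket takes values in the quasimodular forms for $\Gamma(N)$.

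Here we determine its image exactly, weight by weight, for every $N\geq 2$ and every $\eta$. The image is a free module of rank one over an explicit ring of Eisenstein series. We also give a finite formula for each bracket and a holomorphic anomaly equation. As an application, we find the exact top weight of every Hurwitz series of an elliptic orbifold with $N\geq 2$. For triangulations of genus $g$ with $n\geq 1$ prescribed non-zero curvatures, $n_0$ of them divisible by six, it is $2g-2+n+n_0$. \end{abstract}

\maketitle

\section*{Introductory remarks}

This paper takes up the main theorem of Engel's article \cite{engel2}, which says that the $\eta$-bracket sends a ring $\Lambda_N$ of functions on partitions into the quasimodular forms for $\Gamma(N)$. That theorem extends the cases $N=1$ \cite{bo} and $\eta=\emptyset$ \cite{eo2,engel1}. It does not give the weight of a bracket, or say which forms occur. Theorem \ref{image} below replaces the inclusion with an equality
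$$\br{\Lambda_N^k}=F_\eta\cdot\cR_{N,\eta}^k$$
in each weight $k$. Here $F_\eta$ is a product over the hooks of $\eta$, and $\cR_{N,\eta}$ is generated by Eisenstein series for $\Gamma_1(N)$. The answer is arithmetic in nature. For instance, a newform $f$ of weight two and level $N$ is an $\emptyset$-bracket, up to an Eisenstein series, exactly when $L(f,1)\neq 0$.

The proofs in \cite{eo2,engel1,engel2} express a bracket as a multiple contour integral of theta functions. We avoid these integrals by deforming the charges of the vertex operators so that their sum is non-zero. Every bracket then becomes a finite combination of Taylor coefficients of one Gaussian (Theorem \ref{closed}). This yields the image, and also the dependence of a bracket on $E_2$ (Theorem \ref{anomaly}), which for $N=1$ was found by Zagier \cite{zagier}. Readers interested in tilings will find the exact weight of their generating functions in Theorem \ref{exact}. Upper bounds for this weight appear in \cite{eo2,gm} for $N=2$ and in \cite{engel1} in general.

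Related quasimodularity theorems are due to Carlsson \cite{carlsson}, for a single vertex operator of arbitrary charge, to van Ittersum \cite{vi}, for the unweighted bracket at level $N$, and to Hong-Minh and Mozgovoy \cite{hm}, for a general class of bosonic traces. For $\eta=\emptyset$, the compatibility of the bracket with weights is already discussed in Section 4 of \cite{engel1}. A remark after Theorem 3 of \cite{eo2} says that for $N=2$ the bracket of a monomial need not have pure weight; Theorem \ref{image} shows that it does. We know of no earlier description of the image for any $N\geq 2$.

\section{Vertex operators and the image of the bracket}

We keep the notation of \cite{engel2}. The charge zero subspace $\mathbb{L}$ of Fock space has an orthonormal basis $v_\lambda$ indexed by partitions. The energy operator is $H$, the shift of charge is $S$, and the operators $\alpha_n$ satisfy $[\alpha_n,\alpha_l]=n\delta_{n,-l}$. The {\it beads} of $\lambda$ are the half-integers $\lambda_i-i+\frac12$. For a root of unity $\xi$, set
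$${\bf e}^\xi(\lambda,z):=\sum_{i\geq 1}\xi^{\lambda_i-i}e^{(\lambda_i-i+\frac12)z},\qquad {\bf p}_k^\xi(\lambda):=k!\,[z^k]\,{\bf e}^\xi(\lambda,z),$$
where the sum is continued meromorphically to $z=0$. We omit $\xi$ when it is $1$.

Fix $N\geq 2$ and an $N$-core $\eta$ with charges $C_0,\dots,C_{N-1}$. Congruences, and the indices $r$ and $s$, are taken mod $N$. Put
$$a_r:=C_r+\frac{2r+1-N}{2N}\quad(0\leq r<N),\qquad m_r:=a_r-a_{r-1}.$$
Then $\sum a_r=0$ and $m_r\in\frac1N+\Z$. The partitions $\lambda$ with core $\eta$ correspond bijectively to their $N$-tuples of quotients $\lambda^{r/N}$. The beads of $\lambda$ congruent to $r+\frac12$ are the numbers $N(x+a_r)$, with $x$ a bead of $\lambda^{r/N}$, and $|\lambda|=|\eta|+N\sum|\lambda^{r/N}|$. Hence
\begin{align}\label{split} {\bf e}^\xi(\lambda,z/N)=\sum_r\xi^r{\bf e}_r(z),\qquad {\bf e}_r(z):=e^{a_rz}\,{\bf e}(\lambda^{r/N},z).\end{align}

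The ring $\Lambda_N$ is freely generated by the functions ${\bf p}_k(\lambda^{r/N})$, $k\geq 1$. We regard it as a ring of functions on the partitions with core $\eta$. By (\ref{split}), the ${\bf p}_k^\xi$ with $k\geq 1$ and $\xi^N=1$ are also free generators. As in \cite{eo2,engel1}, we set
$$\wt {\bf p}_k^\xi:=k+\delta_{\xi=1},$$
and we write $\Lambda_N^k$ for the homogeneous part of weight $k$. We mostly use the generators
$$P_k:=k!\,[z^k]\sum_r{\bf e}_r(z),\qquad Q_k^r:=k!\,[z^k]\,({\bf e}_r(z)-{\bf e}_{r-1}(z)),$$
which are homogeneous of weights $k+1$ and $k$. Note that $P_0=0$ and $Q_0^r=m_r$.

Given a sequence $T=(T_0,T_1,\dots)$, let $T[n]:=\sum_kT_kn^k/k!$ and define
$$V(T):=\exp\bigg(\sum_{n>0}T[n]\frac{\alpha_{-n}}{n}\bigg)\exp\bigg(-\sum_{n>0}T[-n]\frac{\alpha_n}{n}\bigg).$$
The special case $V_c:=V(c,0,0,\dots)$ is the vertex operator of \cite{no,co}.

\begin{definition}\label{weight} The {\it $\eta$-weight} of a partition with $N$-core $\eta$ is
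$${\bf w}_{N,\eta}(\lambda):=\prod_r\langle v_{\lambda^{r/N}}\,|\,V_{m_r}\,|\,v_{\lambda^{(r-1)/N}}\rangle.$$
All other partitions have $\eta$-weight zero. The {\it $\eta$-bracket} is
$$\br{{\bf f}}:=\frac{\sum_\lambda{\bf f}(\lambda){\bf w}_{N,\eta}(\lambda)q^{|\lambda|/N}}{\sum_\lambda{\bf w}_{N,\emptyset}(\lambda)q^{|\lambda|/N}},\qquad q=e^{2\pi i\tau}.$$\end{definition}

\begin{remark} Let $\rho(h):=\delta_{h\equiv 1}+\delta_{h\equiv -1}-2\delta_{h\equiv 0}$. In \cite{engel2} the $\eta$-weight is introduced as $\pm u_\eta\prod h^{\rho(h)}$, where $h$ runs over the hook lengths of $\lambda$ and $u_\eta$ is a constant. Its sign is fixed by an operator formula (Theorem 1.9, Proposition 1.11 and Remark 1.12 there), which is Definition \ref{weight}, with $m_r=-M(r)$. Appendix A rederives the hook product and makes the sign explicit.\end{remark}

Next, we introduce the Eisenstein series
$$G_k^r:=\gamma_k(r)+\sum_{d,n\geq 1}\big(\delta_{d\equiv r}+(-1)^k\delta_{d\equiv -r}\big)n^{k-1}q^{dn},\qquad \hG_k^\xi:=\sum_r\xi^rG_k^r.$$
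The constant terms are $\gamma_k(r)=-\delta_{r\equiv 0}B_k/k$ for $k\geq 2$, while $\gamma_1(0)=0$ and $\gamma_1(r)=\frac12-\frac rN$ for $0<r<N$. For $k\neq 2$ the series $G_k^r$ is modular of weight $k$ for $\Gamma_1(N)$, and so is $G_2^r+E_2/12N$ in weight two, where $E_2=1-24q-\cdots$; see Chapter 4 of \cite{ds}. We have $\hG_k^{\bar\xi}=(-1)^k\hG_k^\xi$.

The Laurent polynomial
$$A_\eta(x):=x^{-\ell}+(x-1)\sum_{i=1}^\ell x^{\eta_i-i}$$
is independent of $\ell\gg 0$, and $A_\eta(1)=1$. Taking $\ell$ divisible by $N$, we find
\begin{align}\label{dr} A_\eta(x)\equiv\sum_rd_rx^r \textrm{ mod }(x^N-1),\qquad d_r:=\delta_{r\equiv 0}+C_{r-1}-C_r=\tfrac1N-m_r.\end{align}

\begin{definition} Let $\cR_{N,\eta}=\bigoplus_k\cR^k_{N,\eta}$ be the graded $\C$-algebra generated by the series $\hG_k^\xi$, $\xi^N=1$, for which $k\geq 2$ or $A_\eta(\xi)\neq 0$. Let $F_\eta:=\br{1}$, and let $k_\eta$ be the sum of $\rho(h)$ over the hook lengths of $\eta$.\end{definition}

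Our main result is the following.

\begin{theorem}\label{image} For every $N\geq 2$, every $N$-core $\eta$, and every $k\geq 0$,
$$\br{\Lambda_N^k}=F_\eta\cdot\cR_{N,\eta}^k.$$
The elements of this space are quasimodular forms of pure weight $k+k_\eta$ for $\Gamma_1(N)$, with the character $\left(\begin{smallmatrix}*&b\\ *&*\end{smallmatrix}\right)\mapsto e^{2\pi ib|\eta|/N}$.\end{theorem}

The character is trivial on $\Gamma(N)$, so this contains Theorem 1.6 of \cite{engel2}. Given the equality, the last sentence is a statement about $F_\eta$ alone. It refines Proposition 1.15 of \cite{engel2}, and is proved in Appendix B along with a hook formula for $F_\eta$.

We begin with a single vertex operator. Let $X=(X_0,X_1,\dots)$ and $T=(T_0,T_1,\dots)$, where $X_0=T_0=c$ is a number and the other entries are variables of degree given by their index. Write $s_\nu(X)$ for the Schur function with power sums $X_1,X_2,\dots$. Define a pairing $(f,\Phi)_c$ between polynomials $f(X)$ and power series $\Phi(T)$ by
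$$(s_\nu(X),s_\mu(T))_c:=\delta_{\nu\mu}\,(c)_\nu,\qquad (c)_\nu:=\prod_{(i,j)\in\nu}(c+j-i).$$
It is polynomial in $c$, and non-degenerate when $c\notin\Z$.

If $c$ is a positive integer, then $(c)_\nu=0$ exactly when $\nu$ has more than $c$ rows. So the pairing depends only on the specializations $X_k=x_1^k+\dots+x_c^k$ and $T_k=t_1^k+\dots+t_c^k$. The Cauchy--Binet formula gives the familiar expansion of the Harish-Chandra--Itzykson--Zuber kernel,
$$K_c(x,t):=\frac{0!\,1!\cdots(c-1)!\,\det(e^{x_it_j})}{\prod_{i<j}(x_i-x_j)(t_i-t_j)}=\sum_{\nu_{c+1}=0}\frac{s_\nu(X)s_\nu(T)}{(c)_\nu}.$$
Thus $K_c$ is the reproducing kernel of the pairing:
\begin{align}\label{reproduce}(f,K_c(x,\cdot))_c=f(X).\end{align}

\begin{lemma}\label{local} Given partitions $\lambda,\mu$ and $b,c\in\C$, define numbers $X_k$ by
$$\sum_{k\geq 0}X_k\frac{z^k}{k!}=e^{(b+c/2)z}\,{\bf e}(\lambda,z)-e^{(b-c/2)z}\,{\bf e}(\mu,z).$$
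Then for every polynomial $f$,
$$f(X)\,\langle v_\lambda|V_c|v_\mu\rangle=\big(f,\;e^{bT_1+\beta(T)}\langle v_\lambda|V(T)|v_\mu\rangle\big)_c,\qquad \beta(T):=\frac12\sum_{k+l\geq 2}\frac{(-1)^lT_kT_l}{k!\,l!}\frac{B_{k+l}}{k+l}.$$\end{lemma}

\begin{proof} Both sides are polynomials in $c$. So we may assume that $c$ is a positive integer and that $T_k=\sum t_i^k$. Then
$$e^{\beta(T)}=\prod_{i<j}\frac{2\sinh\frac12(t_i-t_j)}{t_i-t_j}.$$
Let $\psi(t)$ be the sum, over half-integers $y$, of $e^{yt}$ times the operator which wedges on a bead at $y$. By the boson-fermion correspondence \cite[Theorem 14.10]{kac}, it acts in charge $C$ as $e^{(C+1/2)t}\,S\,V(1,t,t^2,\dots)$. Normal-ordering a product of $c$ such operators gives, on $\mathbb{L}$,
$$\psi(t_1)\cdots\psi(t_c)=e^{cT_1/2+\beta(T)}\prod_{i<j}(t_i-t_j)\;S^c\,V(T).$$

Take the matrix entry from $v_\mu$ to $S^cv_\lambda$. If it vanishes, so do both sides of the lemma. Otherwise the beads of $S^cv_\lambda$ are those of $\mu$ together with some $y_1,\dots,y_c$, and the entry is $\pm\det(e^{y_it_j})$. Since $\sum e^{y_iz}=e^{cz}{\bf e}(\lambda,z)-{\bf e}(\mu,z)$, the numbers $x_i:=y_i+b-c/2$ have power sums $X_k$. Therefore
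$$e^{bT_1+\beta(T)}\langle v_\lambda|V(T)|v_\mu\rangle=\pm\frac{\det(e^{x_it_j})}{\prod_{i<j}(t_i-t_j)}=\langle v_\lambda|V_c|v_\mu\rangle\,K_c(x,t),$$
where the last constant is found by setting $t=0$. Now apply (\ref{reproduce}).\end{proof}

We now deform the $\eta$-weight. Any $c=(c_r)\in\C^N$ can be written uniquely as
$$c_r=a_r-a_{r-1}+\epsilon,\qquad \textstyle\sum_ra_r=0,$$
where for the moment the $a_r$ need not come from a core. For a function ${\bf f}$ of an $N$-tuple of partitions $(\lambda^{r/N})$, let $\E_c[{\bf f}]\in\C[[q]]$ be its average against
$$\prod_rq^{|\lambda^{r/N}|}\langle v_{\lambda^{r/N}}\,|\,V_{c_r}\,|\,v_{\lambda^{(r-1)/N}}\rangle,$$
normalized by $\E_c[1]=1$. In particular, $\br{{\bf f}}=F_\eta\,\E_m[{\bf f}]$. With ${\bf e}_r$ as in (\ref{split}), define functions $X_k^r$ of the $N$-tuple by
\begin{align}\label{xdef}\sum_{k\geq 0}X_k^r\frac{z^k}{k!}:=e^{\epsilon z/2}{\bf e}_r(z)-e^{-\epsilon z/2}{\bf e}_{r-1}(z).\end{align}
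We extend the pairing multiplicatively to $N$ sets of variables $X^r$, $T^r$, with $X_0^r=T_0^r=c_r$.

\begin{theorem}\label{closed} For every $c\in\C^N$ and every polynomial $f$ in the $X_k^r$,
$$\E_c[f]=(f,e^{\cG})_c,\qquad\textrm{where}\quad \cG:=-\frac12\sum_{r,s}\;\sum_{k+l\geq 1}\frac{(-1)^l\,T_k^rT_l^s}{k!\,l!}\,G_{k+l}^{s-r}.$$\end{theorem}

\begin{proof} We first claim that
\begin{align}\label{trace} tr_{\mathbb{L}}\;q^HV(T^{N-1})\cdots q^HV(T^0)=\prod_{n\geq 1}\frac{1}{1-q^{Nn}}\cdot\exp\bigg(-\sum_r\sum_{d,n\geq 1}\frac{q^{dn}}{n}T^r[n]\,T^{r+d}[-n]\bigg).\end{align}
This is a standard computation; compare Lemma 1.13 of \cite{engel2}. Move the raising half of $V(T^r)$ to the left, repeatedly around the trace. Each passage through $q^H$ multiplies $\alpha_{-n}$ by $q^n$, and the $d$th passage through a lowering half produces the $(r,d)$ term of the exponential. In the $q$-adic limit the raising halves become the identity. The lowering halves are unitriangular, so what remains is $tr\,q^{NH}$.

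Apply Lemma \ref{local} to each $V_{c_r}$, with $b=b_r:=\frac12(a_r+a_{r-1})$. It shows that the numerator of $\E_c[f]$ is the pairing of $f$ with the product of (\ref{trace}) and $\prod_re^{b_rT_1^r+\beta(T^r)}$. Expand the exponent in (\ref{trace}) in the monomials $T_k^rT_l^s$, and symmetrize in $(r,k)$ and $(s,l)$. The prefactor and the terms with $k=l=0$ cancel the denominator of $\E_c$. The other terms give $\cG$ without its $q^0$ coefficient.

It remains to match that coefficient. The constants $\gamma_k$ with $k\geq 2$ contribute $\sum_r\beta(T^r)$. The function $\gamma_1$ is odd, and
$$\gamma_1(r)-\gamma_1(r+1)=\tfrac1N-\tfrac12\delta_{r\equiv 0}-\tfrac12\delta_{r\equiv -1}.$$
Summing by parts and using $\sum a_s=0$, we get $\sum_sc_s\gamma_1(s-r)=-b_r$. So $\gamma_1$ contributes $\sum_rb_rT_1^r$, as required.\end{proof}

At $\epsilon=0$ we have $X_k^r=Q_k^r$, and these functions do not generate $\Lambda_N$. The deformation supplies the missing generators $P_k$. Let $\widetilde\Lambda$ be the polynomial ring on symbols $P_k$, $k\geq 0$, and $Q_k^r$, $k\geq 1$, of weights $k+1$ and $k$. It surjects onto $\Lambda_N$. For ${\bf f}\in\widetilde\Lambda$, let ${\bf f}_\epsilon$ be the result of substituting
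$$Q_k^r\mapsto X_k^r,\qquad P_k\mapsto\frac{1}{\epsilon(k+1)}\sum_rX_{k+1}^r.$$
Take $c_r=m_r+\epsilon$. The sum of (\ref{xdef}) over $r$ is $2\sinh(\epsilon z/2)\sum_r{\bf e}_r(z)$, so ${\bf f}_\epsilon\to{\bf f}$ at each $N$-tuple as $\epsilon\to0$. Hence $\E_c[{\bf f}_\epsilon]\to\E_m[{\bf f}]$ coefficientwise in $q$. By Theorem \ref{closed}, $\E_c[{\bf f}_\epsilon]$ is a Laurent polynomial in $\epsilon$. It must therefore be a polynomial, and we obtain a finite formula for every bracket:
\begin{align}\label{finite}\br{{\bf f}}=F_\eta\cdot[\epsilon^0]\,({\bf f}_\epsilon,e^{\cG})_{m+\epsilon}.\end{align}
For example, let $N=2$, $\eta=\emptyset$ and ${\bf f}=(|\lambda^{1/2}|-|\lambda^{0/2}|)^4$. Then (\ref{finite}) gives $\frac{3}{16}(G_2^1)^2+\frac14G_4^1=\frac12q+\frac{19}{4}q^2+\cdots$, in agreement with a direct sum over the partitions of $2$ and $4$.

\begin{proof}[Proof of Theorem \ref{image}] Change variables by $T_k^r=\sum_\xi\xi^ru_k^\xi$. Then
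\begin{align}\label{fourier}\cG=-\frac N2\sum_{\xi^N=1}\;\sum_{k+l\geq 1}\frac{(-1)^l\,u_k^{\bar\xi}u_l^\xi}{k!\,l!}\,\hG_{k+l}^\xi.\end{align}
For $c=m+\epsilon$, formula (\ref{dr}) gives $u_0^1=\epsilon$ and $u_0^{\bar\xi}=-A_\eta(\xi)/N$ for $\xi\neq 1$. Since $\hG_1^1=0$, and since $A_\eta(\xi)$ and $A_\eta(\bar\xi)$ vanish together, the coefficients of $e^\cG$ in degree $k$ lie in $\cR_{N,\eta}^k[\epsilon]$. If ${\bf f}$ has weight $k$, then ${\bf f}_\epsilon$ is homogeneous of degree $k$. So (\ref{finite}) shows that $\br{\Lambda_N^k}\subset F_\eta\cR_{N,\eta}^k$.

For the opposite inclusion, set $\epsilon=0$. No $m_r$ is an integer, so the pairing is non-degenerate. By Theorem \ref{closed}, every coefficient of $e^\cG$ in degree $k$ is then of the form $\E_m[{\bf f}]$ with ${\bf f}\in\Lambda_N^k$. We must show that these coefficients span $\cR_{N,\eta}$.

By (\ref{fourier}), $e^\cG$ is a product of series in disjoint sets of variables, one for each pair $\{\xi,\bar\xi\}$. Let $I_\xi$ be the span of the coefficients of the corresponding factor. It suffices to show that $I_\xi$ contains every monomial in those generators of $\cR_{N,\eta}$ which have superscript $\xi$. There are three cases.

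{\it Case 1: $\xi\neq 1$ and $A_\eta(\xi)\neq 0$.} The term of $\cG$ linear in $u_l^\xi$ is a non-zero multiple of $u_l^\xi\hG_l^\xi$. So the coefficient of $u_{l_1}^\xi\cdots u_{l_n}^\xi$ is a non-zero multiple of $\hG_{l_1}^\xi\cdots\hG_{l_n}^\xi$, plus products of fewer series $\hG_l^\xi$. We conclude by induction on $n$.

{\it Case 2: $A_\eta(\xi)=0$.} Here $\xi\neq\bar\xi$, because $A_\eta(\pm1)$ is odd. The exponent is bilinear in the variables $u^\xi$ and $u^{\bar\xi}$. Hence the coefficient of $(u_1^{\bar\xi})^n\,u_{l_1}^\xi\cdots u_{l_n}^\xi$ is a non-zero multiple of $\hG_{l_1+1}^\xi\cdots\hG_{l_n+1}^\xi$.

{\it Case 3: $\xi=1$.} The series $\hG_k:=\hG_k^1$ vanishes for odd $k$, and is the Eisenstein series of level one for even $k$. These generate $\C[\hG_2,\hG_4,\hG_6]$. Set all variables but $u_1,u_2,u_5$ to zero. The exponent becomes a combination, with non-zero coefficients, of
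$$u_1^2\hG_2,\qquad u_2^2\hG_4,\qquad u_1u_5\hG_6,\qquad u_5^2\hG_{10}.$$
So the coefficient of $u_1^{2i+l}u_2^{2j}u_5^l$ is a non-zero multiple of $(\hG_2)^i(\hG_4)^j(\hG_6)^l$, plus a form of the same weight divisible by $(\hG_2)^{i+1}$. We conclude by descending induction on $i$ in each weight. (This case amounts to the theorem of Dong, Mason and Nagatomo \cite{dmn} on traces for a free boson.)\end{proof}

\begin{corollary} Let $\cR_N$ be the algebra generated by all of the $G_k^r$.
\begin{enumerate}
\item If $\eta=\emptyset$ or $N$ is a prime power, the image of the $\eta$-bracket is $F_\eta\cR_N$.
\item For $N\leq 6$, every quasimodular form for $\Gamma_1(N)$ is an $\emptyset$-bracket.
\item For all $N$, every cusp form for $\Gamma_1(N)$ of weight at least three is an $\emptyset$-bracket. A newform $f$ of weight two for $\Gamma_1(N)$ differs from an $\emptyset$-bracket by a modular Eisenstein series if and only if $L(f,1)\neq 0$.
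\end{enumerate}\end{corollary}

\begin{proof} We have $A_\emptyset=1$. A cyclotomic polynomial of order $p^j$ takes the value $p$ at $1$, so it cannot divide $A_\eta$. This proves (1).

For $2\leq N\leq 6$, the modular forms for $\Gamma_1(N)$ form a polynomial ring in two generators, of weights $(2,4)$, $(1,3)$, $(1,2)$, $(1,1)$, $(1,1)$ respectively. The first two Fourier coefficients show that we may take $(G_2^1-G_2^0,\,G_4^1)$ for $N=2$, $(G_1^1,\,G_3^1)$ for $N=3$, $(G_1^1,\,G_2^1-G_2^2)$ for $N=4$, and $(G_1^1,\,G_1^2)$ for $N=5,6$. Since $E_2\in\cR_N$, we get (2).

For $N\geq 5$, the polynomials in the $G_1^r$ are the toric modular forms of Borisov and Gunnells. These include all cusp forms of weight at least three \cite{bg2}. In weight two they agree, modulo Eisenstein series, with the span of the cusp eigenforms satisfying $L(f,1)\neq 0$ \cite[Theorem 4.11]{bg1}. The weight two part of $\cR_N$ is spanned by toric forms and the $G_2^r$, so (3) follows. For $N<5$ it follows from (2), there being no cusp forms of weight two.\end{proof}

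\begin{remark} Neither restriction can be dropped. The newform of the rank one elliptic curve of conductor $37$ is not an $\emptyset$-bracket for $N=37$. For $N=6$ and $\eta=(1)$, the polynomial $A_\eta=x-1+x^{-1}$ vanishes at $\zeta_6$, so $\cR_{6,\eta}^1$ has dimension one rather than two.\end{remark}

We now turn to the failure of modularity. Let $\mathfrak{d}$ be the derivation of the quasimodular forms for $\Gamma(N)$ which kills modular forms and sends $E_2$ to $12$. Let $\nabla$ be the derivation of $\widetilde\Lambda$ given by
$$\nabla P_0=N,\qquad\nabla P_k=kP_{k-1},\qquad\nabla Q_k^r=kQ_{k-1}^r\qquad(k\geq 1),$$
where $Q_0^r$ stands for $m_r$.

\begin{theorem}\label{anomaly} For all ${\bf f}\in\widetilde\Lambda$ we have $\mathfrak{d}\br{{\bf f}}=\br{\fD{\bf f}}$, where
\begin{align*}\fD:=\;&\frac12\sum_{k,l\geq 0}(\nabla P_{k+l})\frac{\partial^2}{\partial P_k\partial P_l}+\sum_r\sum_{k\geq 0,\,l\geq 1}l\,Q_{k+l-1}^r\frac{\partial^2}{\partial P_k\partial Q_l^r}\\ &+\frac12\sum_r\sum_{k,l\geq 0}Q_k^rQ_l^r\frac{\partial}{\partial P_{k+l+1}}-\frac{1}{2N}\nabla^2.\end{align*}\end{theorem}

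\begin{proof} Since $\mathfrak{d}G_k^r=-\delta_{k=2}/N$ and $\sum c_r=N\epsilon$, we have
$$\mathfrak{d}\,e^\cG=\bigg(\frac\epsilon2\sum_rT_2^r-\frac1{2N}\Big(\sum_rT_1^r\Big)^2\bigg)e^\cG.$$
Consider one set of variables, with $c$ a positive integer, and let $\Delta=\prod_{i<j}(x_i-x_j)$. The determinant formula shows that multiplying $K_c$ by $T_k$ is the same as applying $\nabla_k:=\Delta^{-1}\circ\sum_i\partial_{x_i}^k\circ\Delta$. By (\ref{reproduce}), $(f,T_k\Phi)_c=(\nabla_kf,\Phi)_c$ for all $\Phi$. In terms of power sums,
\begin{align*}\nabla_1&=\sum_{k\geq 1}kX_{k-1}\frac{\partial}{\partial X_k},\\ \nabla_2&=\sum_{k,l\geq 1}kl\,X_{k+l-2}\frac{\partial^2}{\partial X_k\partial X_l}+\sum_{k,l\geq 0}(k+l+2)X_kX_l\frac{\partial}{\partial X_{k+l+2}}.\end{align*}
In this form the adjunctions are polynomial in $c$, so they hold for all $c$. Therefore
$$\mathfrak{d}\,\E_c[f]=\E_c\bigg[\frac\epsilon2\sum_r\nabla_2^rf-\frac1{2N}\Big(\sum_r\nabla_1^r\Big)^2f\bigg].$$

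Take $c=m+\epsilon$ and $f={\bf f}_\epsilon$. By the chain rule, $\partial/\partial X_k^r$ acts on ${\bf f}$ as $\partial/\partial Q_k^r+(\epsilon k)^{-1}\partial/\partial P_{k-1}$. Moreover $\sum_rX_k^r=\epsilon(\nabla P_k)_\epsilon$. So the argument of $\E_c$ on the right is $(\fD{\bf f}+\epsilon{\bf g})_\epsilon$ for some ${\bf g}\in\widetilde\Lambda[\epsilon]$. Let $\epsilon\to0$, and use $\mathfrak{d}F_\eta=0$.\end{proof}

\section{The weight of a Hurwitz series}

Let $N=2,3,4,6$ and let $\mathcal{X}_N=\C/(\langle\zeta_N\rangle\ltimes L)$ be the elliptic orbifold, where $L$ is a lattice. Its orbifold points have orders $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$, or $(2,3,6)$. Write $M_x$ for the order of a point $x$, so that $M_x=1$ at ordinary points. In all four cases,
\begin{align}\label{orders}\sum_x\Big(1-\frac1{M_x}\Big)=2,\qquad\#\{x:M_x\nmid h\}=\rho(h)+2.\end{align}

\begin{definition} A {\it profile} is a finite set $D$, with a point $x_j\in\mathcal{X}_N$ and a positive integer $\mu_j\neq M_{x_j}$ for each $j\in D$. The $x_j$ need not be distinct. A branched cover of $\mathcal{X}_N$ {\it has profile $D$} if it carries distinct points labelled by $D$, the $j$th lying over $x_j$ with ramification index $\mu_j$, and every other point has index equal to the order of its image. Let $Z(D)$ be the sum of $q^{\deg/N}/|{\rm Aut}|$ over these labelled covers, and let $Z^\circ(D)$ be the sum over the connected ones.\end{definition}

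The flat metric on such a cover has cone angles $2\pi\theta_j$, where $\theta_j:=\mu_j/M_{x_j}$. Let $D_0:=\{j:\theta_j\in\Z\}$, $n:=|D|$ and $n_0:=|D_0|$. The genus of a connected cover is given by $\sum\theta_j=2g-2+n$. The {\it top weight} of a quasimodular form is the largest weight of a non-zero homogeneous component.

\begin{theorem}\label{exact} If $D\neq\emptyset$ and $Z^\circ(D)\neq 0$, then $Z^\circ(D)$ is a quasimodular form for $\Gamma(N)$ of top weight exactly $2g-2+n+n_0$.\end{theorem}

By Section 2 of \cite{engel1}, triangulations with non-zero curvatures $\kappa_j$ are the covers of $\mathcal{X}_6$ with $M_{x_j}=6$ and $\mu_j=6-\kappa_j$. This gives the statement in the abstract, whenever such a triangulation exists.

To bound the weight from above, we extend Theorem 2 of \cite{eo2}; see also Section 4 of \cite{engel1}. Identify $\mathbb{L}$ with the symmetric functions $\C[p_1,p_2,\dots]$, so that $v_\lambda=s_\lambda$. For $M\geq 1$, filter the space $\mathbb{M}:=\C[p_1,p_2,\dots]\,e^{p_M/M}$ by
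$$\wt p_l:=l/M+\delta_{M\mid l}.$$
We view its elements as functions of $\lambda$ by pairing them with $s_\lambda$.

For an $M$-core $\nu$, let $\omega_\nu:=s_\nu e^{p_M/M}$. By the Murnaghan--Nakayama rule, $s_\nu$ involves no $p_l$ with $M\mid l$, so $\omega_\nu$ has weight $|\nu|/M$. By the same rule and the hook formula for the $M$-quotients, $\omega_\nu$ is supported on the partitions with $M$-core $\nu$, where
$$\omega_\nu(\lambda)=\sgn_M(\lambda)\prod_{M\mid h}h^{-1}.$$
Here $\sgn_M(\lambda)$ is the common sign of the $M$-rim hook tableaux of shape $\lambda/\nu$. Let $\Lambda_M$ denote the graded polynomial ring on the ${\bf p}_k^\xi$ with $k\geq 1$ and $\xi^M=1$.

\begin{lemma}\label{filtered} Multiplication of functions gives an isomorphism of filtered spaces $\bigoplus_\nu\Lambda_M\,\omega_\nu\to\mathbb{M}$. For each $k\geq 1$ there is an element $\phi_k\in\Lambda_1$ of weight $k+1$, independent of $M$, which acts on the associated graded space of $\mathbb{M}$ as multiplication by the variable $p_{Mk}$.\end{lemma}

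\begin{proof} By the boson-fermion correspondence, as in Section 3 of \cite{eo2}, multiplication by the function ${\bf e}^\xi(\lambda,z)$ is the operator
$$\frac{e^{z/2}}{x-1}\,[y^0]\,\exp\bigg(\sum_{l>0}\frac{x^l-1}{l}y^lp_l\bigg)\exp\bigg(\sum_{l>0}(1-x^{-l})y^{-l}\frac{\partial}{\partial p_l}\bigg),\qquad x=\xi e^z.$$
Conjugating by $e^{p_M/M}$ adds the scalar term $(1-x^{-M})y^{-M}/M$ to the second exponent. Call this term, and the terms containing $y^lp_l$ with $M\mid l$, {\it special}. A product of terms of total degree zero in $y$ raises the weight by at most its number of special factors. Each special factor is divisible by $z$, and the prefactor has a simple pole only when $\xi=1$. So ${\bf p}_k^\xi$ preserves $\mathbb{M}$ and raises the weight by at most $k+\delta_{\xi=1}$.

Thus the map in the lemma respects the filtrations. It is injective, because the $\omega_\nu$ have disjoint supports, on each of which the ${\bf p}_k^\xi$ are algebraically independent. The bijection between partitions and their cores and quotients gives
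$$\sum_\nu y^{|\nu|/M}=\prod_{l\geq 1}\frac{(1-y^l)^M}{1-y^{l/M}}.$$
So both sides have Poincar\'e series $\prod_{M\nmid l}(1-y^{l/M})^{-1}\prod_{k\geq 1}(1-y^{k+1})^{-1}$, and the map is bijective on each step of the filtration.

When $\xi=1$, every term of the exponents is divisible by $z$. So only products of $k+1$ special terms contribute to the leading part of ${\bf p}_k$, which is multiplication by
$$\frac1{k+1}\,[y^0]\Big(y^{-1}+\sum_{i\geq 1}p_{Mi}\,y^i\Big)^{k+1}=p_{Mk}+(\textrm{a polynomial in the }p_{Mi},\ i<k).$$
Inverting this triangular system gives the $\phi_k$.\end{proof}

To bound the weight from below, we study the growth at $q=1$, following the treatment of $N=1$ in \cite{eo1,cmz}. Let $\varphi$ be quasimodular of pure weight $k$ and put $q=e^{-\hbar}$. As $\hbar\to0^+$, the function $\hbar^k\varphi$ agrees with a polynomial $\Ev\varphi\in\C[\hbar]$ up to an exponentially small error. Extended linearly, $\Ev$ is a ring homomorphism, and so is its constant term $\ev$. Since $\Ev$ sends modular forms to constants and $E_2$ to $-4\pi^2+12\hbar$, we have
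\begin{align}\label{Ev}\Ev=\ev\circ\,e^{\hbar\mathfrak{d}}.\end{align}

\begin{lemma}\label{lln} Let $\pi_k:=k!\,[z^k]\,\pi/\sin(\pi z/N)$. Then $\ev\br{P_k{\bf f}}=\pi_k\ev\br{{\bf f}}$ for all $\eta$, all $k\geq 0$ and all ${\bf f}\in\widetilde\Lambda$.\end{lemma}

\begin{proof} The Fourier expansion gives $\ev G_k^r=(k-1)!\sum d^{-k}$, summed symmetrically over the non-zero integers $d\equiv r$. Let the $c_r$ be positive integers and let $T_k^r=\sum_i(t_i^r)^k$. Then $\ev e^\cG$ is the product, over unordered pairs of indices $(r,i)\neq(s,j)$, of $\prod_{0\neq d\equiv s-r}(1-(t_i^r-t_j^s)/d)$. Up to a constant, this is
$$\prod\sin\frac\pi N(t_i^r+r-t_j^s-s)\Big/\prod_r\prod_{i<j}(t_i^r-t_j^r).$$
The numerator is proportional to the Vandermonde determinant $\det(e^{y(t_i^r+r)})$, where $y$ runs over
$$Y:=\big\{\tfrac{\pi\sqrt{-1}}{N}(2j-1-N\epsilon)\,:\,1\leq j\leq N\epsilon\big\}.$$
By Laplace expansion, $\ev e^\cG$ is a linear combination of the products $\prod_rK_{c_r}(Y_r,t^r)$ over the decompositions $Y=\bigsqcup Y_r$ with $|Y_r|=c_r$. By (\ref{reproduce}), $\ev\E_c$ is therefore a linear combination of evaluations at points where $\sum_rX_k^r=\sum_{y\in Y}y^k$. Hence
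$$\ev\E_c\bigg[f\cdot\sum_{r,k}X_k^r\frac{z^k}{k!}\bigg]=\frac{\sin\pi\epsilon z}{\sin(\pi z/N)}\,\ev\E_c[f].$$
Each coefficient of this identity is polynomial in $c$, so it holds for $c=m+\epsilon$. Take $f={\bf f}_\epsilon$, divide by $\epsilon z$, and let $\epsilon\to0$.\end{proof}

\begin{lemma}\label{drop} Let $\mathcal{A}=\C[v_j]/(v_j^2)$, with finitely many variables, and let $U=\sum v_j{\bf f}_j$ with ${\bf f}_j\in\C[P_0,P_1,\dots]$. There is a nilpotent $\Phi\in\mathcal{A}$ such that, for all $\eta$ and all ${\bf g}\in\widetilde\Lambda$,
$$\Ev\br{{\bf g}\,e^{U/\hbar}}\in e^{\Phi/\hbar}\mathcal{A}[\hbar].$$
Here $\Ev$ and the bracket are extended linearly over $\mathcal{A}[\hbar^{\pm1}]$.\end{lemma}

\begin{proof} The operator $\fD$ has order two, kills $1$, and lowers the weight. Let $\{f,g\}:=\fD(fg)-f\fD g-g\fD f$. This biderivation preserves $\C[P_0,P_1,\dots]$, where it does not depend on $\eta$. Solve
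$$\partial_\sigma U_\sigma=\tfrac12\{U_\sigma,U_\sigma\},\qquad U_0=U.$$
The coefficient of $\sigma^i$ has degree $i+1$ in the $v_j$, so $U_\sigma$ is a polynomial in $\sigma$. So is ${\bf g}_\sigma:=e^{-U_\sigma/\hbar}e^{\sigma\hbar\fD}({\bf g}\,e^{U/\hbar})$, which satisfies
$$\partial_\sigma{\bf g}_\sigma=\hbar\,\fD{\bf g}_\sigma+\{U_\sigma,{\bf g}_\sigma\}+{\bf g}_\sigma\fD U_\sigma,\qquad{\bf g}_0={\bf g}.$$
By induction on the power of $\sigma$, no negative power of $\hbar$ occurs in ${\bf g}_\sigma$. Let $\Phi$ be the value of $U_1$ at $P_k=\pi_k$. By (\ref{Ev}), Theorem \ref{anomaly} and Lemma \ref{lln},
\[\Ev\br{{\bf g}\,e^{U/\hbar}}=\ev\br{{\bf g}_1e^{U_1/\hbar}}=e^{\Phi/\hbar}\ev\br{{\bf g}_1}.\qedhere\]\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}] For $B\subset D$, let $\wt B:=|B\cap D_0|+\sum_{j\in B}\theta_j$, so that $\wt D=2g-2+n+n_0$. Let $\mathsf{h}(\lambda)$ be the product of the hook lengths. The Frobenius formula reads
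$$Z(B)=\frac1{\prod_{j\in B}\mu_j}\sum_\lambda\frac{q^{|\lambda|/N}}{\mathsf{h}(\lambda)^2}\prod_x\bigg(\mathsf{h}(\lambda)\Big\langle s_\lambda\,\Big|\,e^{p_{M_x}/M_x}\!\!\prod_{j\in B,\,x_j=x}\!\!p_{\mu_j}\Big\rangle\bigg),$$
where almost all factors equal $1$. Expand each factor by Lemma \ref{filtered}.

If $\lambda$ has $N$-core $\eta$, its $M_x$-core $\nu_x$ is that of $\eta$. By Appendix A, $\mathsf{h}^{-2}\prod_x(\mathsf{h}\,\omega_{\nu_x})$ is a constant multiple of ${\bf w}_{N,\eta}$ on these partitions, the constant being $1$ for $\eta=\emptyset$. Exactly $(|\eta|-|\nu_x|)/M_x$ hook lengths of $\eta$ are divisible by $M_x$, so (\ref{orders}) gives $k_\eta=\sum_x|\nu_x|/M_x$. Therefore
\begin{align}\label{hurwitz}\frac{Z(B)}{Z(\emptyset)}=\sum_\eta\br{{\bf g}_{B,\eta}},\qquad{\bf g}_{B,\eta}\in\Lambda_N,\quad\wt{\bf g}_{B,\eta}\leq\wt B-k_\eta.\end{align}
The sum is finite, because some $M_x$ equals $N$. By Theorem \ref{image}, it is quasimodular of weight at most $\wt B$. With $v_j^2=0$ and $v^B:=\prod_{j\in B}v_j$, we have
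\begin{align}\label{connected}Z^\circ(D)=[v^D]\,\log\sum_{B\subset D}v^B\frac{Z(B)}{Z(\emptyset)}.\end{align}
So $Z^\circ(D)$ has weight at most $\wt D$.

Let $D'$ be the profile with the same angles $\theta_j$, in which the points of $D_0$ lie over distinct ordinary points and the others are unchanged. By the second part of Lemma \ref{filtered}, the leading part of (\ref{hurwitz}) is unaffected if we replace ${\bf g}_{B,\eta}$ with ${\bf g}_{B\setminus D_0,\eta}\prod_{j\in B\cap D_0}\phi_{\theta_j}/\mu_j$. So the components of $Z^\circ(D)$ and $Z^\circ(D')$ of weight $\wt D$ agree up to a non-zero factor, and it suffices to treat $D'$.

For $D'$, each $j\in D_0$ contributes a separate factor ${\bf f}_j\in\Lambda_1$ to the Frobenius formula. Apply Lemma \ref{drop} to $U=\sum_{j\in D_0}v_j{\bf f}_j$. Then (\ref{connected}) gives
$$\hbar^{-n_0}\Ev Z^\circ(D')=[v^D]\,\log\sum_{B\subset D\setminus D_0}v^B\sum_\eta\Ev\br{{\bf g}_{B,\eta}\,e^{U/\hbar}}\;\in\;[v^D]\,\Phi/\hbar+\C[\hbar].$$
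Set $\iota:=\delta_{n_0=n}$. Since $\Phi$ involves only the $v_j$ with $j\in D_0$, we conclude that $\hbar^{n_0-\iota}$ divides $\Ev Z^\circ(D')$.

The same holds for each homogeneous component of $Z^\circ(D')$. Indeed, consider the ring automorphism which multiplies forms of weight $k$ by $u^k$. By Theorem \ref{image}, its only effect is to replace the ${\bf f}_j$ and ${\bf g}_{B,\eta}$ with other elements of $\Lambda_1$ and $\Lambda_N$. So the argument applies for every $u\in\C^*$.

Thus the weight $k$ component of $Z^\circ(D')$ is $O(\hbar^{-(k-n_0+\iota)})$ at $q=e^{-\hbar}$. On the other hand, the lattice point count in Appendix C shows that
\begin{align}\label{lower}Z^\circ(D')\geq C\,\hbar^{-(2g-2+n+\iota)}\end{align}
for some $C>0$ and all small $\hbar$. So a component of weight $k\geq 2g-2+n+n_0$ is non-zero.\end{proof}

\section*{Appendix A.}

In this appendix, we compare Definition \ref{weight} with products of hook lengths, using Cauchy's determinant as in \cite{eo2,engel2}. By the Jacobi--Trudi and Cauchy--Binet formulas, for $\ell\gg0$ the entry $\langle v_\lambda|V_c|v_\mu\rangle$ is the $\ell\times\ell$ determinant of the numbers $v_c(\lambda_i-i+\ell,\,\mu_j-j+\ell)$, where
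$$\sum_{k,l\geq 0}v_c(k,l)\,x^ky^l=\frac{(1-y)^c}{(1-x)^c(1-xy)}.$$
The operator $c+x\partial_x-y\partial_y$ sends this series to $c(1-x)^{-c-1}(1-y)^{c-1}$. So for $c\notin\Z$,
$$v_c(k,l)=\frac{c}{c+k-l}\binom{k+c}{k}\binom{l-c}{l}.$$

Take $c=m_r$, and let the indices $k$ and $l$ belong to beads $x$ and $y$ of $\lambda$ in the classes $r+\frac12$ and $r-\frac12$. Then $c+k-l=(x-y)/N$. Apply Cauchy's formula to each of the $N$ determinants. We find that moving the bead $x$ to a vacant position $x+N$ multiplies ${\bf w}_{N,\eta}$ by
\begin{align}\label{ratio}\frac{(k+1+m_r)(k+1-m_{r+1})}{(k+1)^2}\prod_{y\neq x}\Big(\frac{x+N-y}{x-y}\Big)^{-\rho(x-y)},\end{align}
where $y$ runs over the $\ell$ largest beads of each class. The first factor tends to $1$ as $\ell\to\infty$. So the sign of (\ref{ratio}) is the product of $(-1)^{\rho(y-x)}$ over the beads with $x<y<x+N$.

Now let $l_i:=\lambda_i-i+N\ell$ for $i\leq N\ell$. The multiset of hook lengths of $\lambda$ is
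\begin{align}\label{hooks}\bigcup_i\{1,\dots,l_i\}\setminus\{l_i-l_j:i<j\}.\end{align}
So the same move multiplies $\prod h^{\rho(h)}$ by the absolute value of a product over $y$ as in (\ref{ratio}), times $\prod_{h=l_i+1}^{l_i+N}h^{\rho(h)}$. The latter tends to $1$, because $\rho$ has mean zero. The two products over $y$ differ in boundedly many factors, each tending to $1$. Every $\lambda$ with core $\eta$ is reached from $\eta$ by such moves. Hence $|{\bf w}_{N,\eta}|$ is a constant multiple of $\prod h^{\rho(h)}$.

Finally, let $N=2,3,4,6$. By (\ref{orders}), the function $\mathsf{h}^{-2}\prod(\mathsf{h}\,\omega_{\nu})$ in the proof of Theorem \ref{exact} equals $\prod h^{\rho(h)}$ times the product of the signs $\sgn_M$ over the orbifold points. A move from $x$ to $x+N$ can be realized by $N/M$ moves of length $M$. So it changes $\sgn_M$ once for each bead $y$ in between with $M\nmid y-x$. By (\ref{orders}), the bead $y$ causes $\rho(y-x)+2$ sign changes in all. This matches the sign of (\ref{ratio}), so the function is proportional to ${\bf w}_{N,\eta}$ on the partitions with core $\eta$.

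\section*{Appendix B.}

In this appendix, we show that $F_\eta$ is a holomorphic modular form of weight $k_\eta$, with the character in Theorem \ref{image}. By (\ref{dr}) and (\ref{trace}),
$$F_\eta=q^{|\eta|/N}\prod_{n\geq 1}(1-q^n)^{e(n)},\qquad e(n):=\sum_rd_rd_{r+n}-\delta_{n\equiv 0}.$$
Expanding both sides with the help of (\ref{hooks}) verifies the identity
$$A_\eta(x)A_\eta(x^{-1})-1=(x-2+x^{-1})\sum_h(x^h+x^{-h}),$$
where $h$ runs over the hook lengths of $\eta$. Modulo $x^N-1$, the left side is $\sum_{n\,(N)} e(n)x^n$. No hook length is divisible by $N$, so we may reduce each to the range $0<h<N$. Then
$$F_\eta=\prod_h\frac{\mathfrak{k}_{h+1}\mathfrak{k}_{h-1}}{\mathfrak{k}_h^2},\qquad\mathfrak{k}_h:=q^{h(h-N)/2N}\prod_{n\geq 1}(1-q^n)^{\delta_{n\equiv h}+\delta_{n\equiv -h}-2\delta_{n\equiv 0}}.$$
We have $\mathfrak{k}_0=\mathfrak{k}_N=1$. Otherwise $\mathfrak{k}_h$ is a constant multiple of the Klein form $\mathfrak{k}_{(h/N,0)}(N\tau)$.

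By Chapter 2 of \cite{kl}, the Klein form $\mathfrak{k}_v$ is holomorphic and non-vanishing on the upper half-plane. Its order at infinity is $\frac12(\overline B_2(v_1)-\frac16)$, where $\overline B_k$ is the periodic Bernoulli function. For $\gamma\in SL_2(\Z)$ and $w\in\Z^2$,
$$\mathfrak{k}_v|_{-1}\gamma=\mathfrak{k}_{v\gamma},\qquad\mathfrak{k}_{v+w}=(-1)^{w_1w_2+w_1+w_2}e^{\pi i(v_1w_2-v_2w_1)}\,\mathfrak{k}_v.$$
So an element of $\Gamma_1(N)$ with top row $(1+Nl,\,b)$ multiplies $\mathfrak{k}_h$ by $\chi^{h^2}$, where $\chi:=(-1)^{lb+l+b}e^{\pi ib/N}$. This also holds for $h=0,N$, in weight zero. Indeed $\chi^{N^2}=1$, because $b$ is odd whenever $N$ and $l$ are both odd. Hence the factor of $F_\eta$ indexed by $h$ has weight $\rho(h)$ and multiplier $\chi^2=e^{2\pi ib/N}$.

It remains to check the cusps. Given $\gamma\in SL_2(\Z)$, write ${\rm diag}(N,1)\gamma$ as an element of $SL_2(\Z)$, with top left entry $a$, times an upper triangular matrix. Then the order of $F_\eta|\gamma$ at infinity is a positive multiple of
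$$\sum_{n\,(N)}e(n)\,\overline B_2\Big(\frac{na}N\Big)=\sum_{r,s}d_rd_s\,\overline B_2\Big(\frac{(r-s)a}N\Big)-\frac16=2\int_0^1\Big(\sum_rd_r\overline B_1\Big(y-\frac{ra}N\Big)\Big)^2dy-\frac16.$$
The $d_r$ are integers with sum $1$. So the function being squared is congruent mod $\Z$ to $y$ plus a constant. The integral is therefore at least $\int_{-1/2}^{1/2}y^2\,dy=\frac1{12}$, and the order is non-negative.

\section*{Appendix C.}

In this appendix, we prove (\ref{lower}) by counting lattice points in period coordinates, in the manner of \cite{thurston,eo1,engel1}.

First, there is a connected cover $\Sigma$ with profile $D'$, having trivial holonomy if $\iota=1$. If $\iota=0$, start from a connected cover with profile $D$. If $\iota=1$, the stratum of abelian differentials with zeroes of orders $\theta_j-1$ is non-empty \cite{kz}, so it contains a branched cover of a torus. In that case start from the corresponding cover of $\C/L$, composed with $\C/L\to\mathcal{X}_N$. Near a point of $D_0$, the cover factors through a map $w\mapsto w^{\theta_j}$ onto a disc in $\C$. Compose this map with a homeomorphism of the disc which fixes the boundary. This moves the branch point to a general position without changing the holonomy.

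Choose a triangulation of $\Sigma$ by Euclidean triangles whose vertices are the $n$ cone points \cite{ms}. It has $6g-6+3n$ edges and $4g-4+2n$ triangles. On each triangle, lift the covering map to an isometry into $\C$. The two sides forming an edge $e$ are then vectors $z_e$ and $-\zeta z_e$ with $\zeta^N=1$. Each triangle imposes one linear equation on the $z_e$. If the holonomy is trivial, we can take every $\zeta=1$, and the equations sum to zero. So the space $W$ of solutions has complex dimension at least $2g-2+n+\iota$. The coefficients preserve $L$, so the solutions with entries in $L$ form a full lattice $W_L\subset W$.

Let $z'\in z+W_L$ lie in a thin open convex cone around $z$. It defines a flat surface with the same cone angles as $\Sigma$, since these vary continuously and lie in $\frac{2\pi}N\Z$. We can place its triangles in $\C$ so that each corner has moved by an element of $L$. The gluing maps then change by translations in $L$. So the new surface covers $\mathcal{X}_N$ with profile $D'$, and its degree is comparable to $|z'|^2$.

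After scaling by $|z'|^{-1}$, the triangles of these surfaces are uniformly non-degenerate. So each surface has boundedly many saddle connections of length $O(|z'|)$, and a given cover arises from boundedly many $z'$. Its automorphisms fix a labelled point, so their number is bounded as well. For small $\hbar$, the number of $z'$ with $|z'|^2\leq1/\hbar$ is at least a constant times $\hbar^{-\dim W}$. Each of them contributes at least a positive constant to $Z^\circ(D')$ at $q=e^{-\hbar}$, and (\ref{lower}) follows.

\end{document}
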